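# The Fast-Exchange Limit with Measurable Rates: Convergence for Two Diffusions and Failure for Three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Díaz-Pérez and Mulet construct the swapping and switching processes of replica exchange for bounded measurable rates. They prove a fast-exchange limit when the rates are continuous and the averaged martingale problem is well posed. We extend that theorem and show where it stops being true. For general species, continuity is needed only on sets that carry most of the law of the positions. For nondegenerate diffusions, measurable rates suffice and the finite-dimensional laws converge in total variation. For two such species, in any dimension, well-posedness is automatic. For three or more it cannot be dropped: there are Brownian species and rates bounded above and away from zero for which neither process has a limit. The example also yields a diagonal diffusion matrix on $\mathbb R^3$, taking three values, for which weak uniqueness fails.

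## 1. Introduction

Parallel tempering runs $N$ replicas under different Markov dynamics, called *species*, and lets pairs of them trade places at random times. Multiplying the exchange rates by $s\to\infty$ leads to infinite swapping, obtained for Langevin replicas in [DLPD]. Díaz-Pérez and Mulet [DM] extended this limit to general species. They follow the replica positions $\widehat{\mathbf X}^{(s)}$ together with the permutation $\Lambda$ that assigns species to replicas (*switching*), or the positions $\mathbf X^{(s)}=\Lambda\widehat{\mathbf X}^{(s)}$ listed by species (*swapping*). Their limit theorem [DM, Theorems 3.4 and 3.6] states that

$$
\widehat{\mathbf X}^{(s)}\Rightarrow\bar{\mathbf Y},\qquad
\bigl(\mathbf X^{(s)}_{t_1},\dots,\mathbf X^{(s)}_{t_J}\bigr)\Rightarrow\bigl(\Xi_1\bar{\mathbf Y}_{t_1},\dots,\Xi_J\bar{\mathbf Y}_{t_J}\bigr).\tag{1.1}
$$

Here $\bar{\mathbf Y}$ has the generator $\bar{\mathcal L}$ obtained by averaging over the equilibrium $\nu_{\mathbf y}$ of the label at frozen positions $\mathbf y$. The $\Xi_i$ are conditionally independent, with laws $\nu_{\bar{\mathbf Y}_{t_i}}$.

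Their proof, based on the averaging theorem of Kurtz [Ku], has three hypotheses:

- (F1) compact containment, uniformly in $s$ and in compact sets of starting points;
- (F2) continuity of the rates and of the generators applied to test functions;
- (F3) uniqueness of $\nu_{\mathbf y}$ at every point, and well-posedness of the martingale problem for $\bar{\mathcal L}$.

The averaging theorems for switching diffusions in [MS, SX] assume Lipschitz rates. At finite $s$, in contrast, bounded measurable rates are enough. We ask whether they are also enough in the limit, and give three answers.

First, for general species, (1.1) holds when the coefficients are continuous on sets that carry most of the law of the positions (Theorem 2.4). This contains the convergence theorem of [DM].

Second, consider diffusions with continuous nondegenerate diffusion matrices and locally bounded measurable drifts. For these, (F2) can be deleted, $\nu_{\mathbf y}$ need only be unique almost everywhere, and the second convergence in (1.1) holds **in total variation** (Theorem 3.4). For $N=2$ well-posedness can be deleted too. Under (F1), the limit then exists for **every** bounded measurable rate such that

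$$\gamma_{12}(x,y)+\gamma_{12}(y,x)>0\quad\text{for almost every }(x,y).$$

For any $N$, well-posedness is also automatic when the exchanges preserve targets with continuous positive densities.

Third, for every $N\ge3$ there are Brownian species and rates bounded above and away from zero for which **both limits in (1.1) fail to exist** (Theorem 4.1). As a consequence, the martingale problem for

$$\Delta+9\,\partial_{k(\mathbf y)}^2\quad\text{on }\mathbb R^3\tag{1.2}$$

has more than one solution for some Borel map $k:\mathbb R^3\to\{1,2,3\}$.

Weak non-uniqueness for uniformly elliptic measurable coefficients is due to Nadirashvili [N] and Safonov [S]. To our recollection, the use of repeated homogenisation for this purpose goes back to their work, and the diagonal case was raised as a question by Krylov [Kr2]; we have not been able to check these two attributions. We know of no earlier diagonal example. Non-uniqueness alone would not prove Theorem 4.1, since fast exchange might select one of the solutions.

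Laminates are a standard source of counterexamples [CFM], and Le, Sun and Tran [LST] recently used an amplifying cycle of them to disprove a $W^{1,1}$ estimate. Our construction instead splits two operators and a field of rates simultaneously. The use of Krylov's estimate to pass to limits with discontinuous coefficients is classical [Kr1, KL]. Our uniqueness proof combines the perturbation method of [SV] with $L^2$ inequalities of the kind used by Cordes [C] and, for two operators, by Brezis and Evans [BE].

Section 2 treats general species, Section 3 diffusions and Section 4 the Brownian example. Two analytic proofs are placed in the appendices.

*Notation.* The group $\mathfrak S_N$ acts by $(\theta\mathbf y)^k=y^{\theta^{-1}(k)}$, and $\tau_{ab}$ is a transposition. We write $|O|$ for the Lebesgue measure of a set, $\rightharpoonup$ for weak-$*$ convergence in $L^\infty$, and $\|\mu\|_{TV}=\sup_{|g|\le1}|\mu(g)|$.

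## 2. The fast-exchange limit for general species

This section isolates the amount of continuity that the limit requires.

### 2.1. Setting and assumptions

We use the framework of [DM]. The space $E$ is locally compact, separable and metric. The class $\mathcal D\subset C_c(E)$ is closed under products and contains cut-off functions and a countable separating family. Species $m$ is a càdlàg Markov family solving the martingale problem for an operator $A_m$ from $\mathcal D$ into the bounded measurable functions, with $A_m1=0$ if $1\in\mathcal D$. Let $\mathcal D_N$ be the algebra spanned by the constants and the tensor products of functions in $\mathcal D$.

Given bounded measurable rates $\gamma_{ab}:E^N\to[0,\infty)$, set

$$
\mathcal L_\theta=\sum_k(A_{\theta(k)})_{(k)},\qquad
(\mathcal Q_{\mathbf y}g)(\theta)=\sum_{a<b}\gamma_{ab}(\theta\mathbf y)\,[g(\tau_{ab}\theta)-g(\theta)],
$$

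where $(k)$ indicates the coordinate acted on. In the switching process $Z=(\widehat{\mathbf X},\Lambda)$, replica $k$ follows species $\Lambda(k)$ and the label jumps according to $s\mathcal Q_{\widehat{\mathbf X}}$. We often omit the index $s$.

We take three facts from [DM, Theorems 2.5 and 2.8, Lemma C.3], whose proofs use no continuity of the coefficients. The process $Z$ is Markov. The swapping process is $\mathbf X=\Lambda\widehat{\mathbf X}$. Finally, for $f\in\mathcal D_N$ and $g:\mathfrak S_N\to\mathbb R$,

$$
f(\widehat{\mathbf X}_t)-\int_0^t\mathcal L_{\Lambda_r}f(\widehat{\mathbf X}_r)\,dr,\qquad
g(\Lambda_t)-s\int_0^t(\mathcal Q_{\widehat{\mathbf X}_r}g)(\Lambda_r)\,dr\tag{2.1}
$$

are martingales in the filtration $(\mathcal F_t)$ of $Z$.

Let $\mathsf U$ be the set of $\mathbf y$ for which $\mathcal Q_{\mathbf y}$ has a unique invariant probability $\nu_{\mathbf y}$. Outside $\mathsf U$, let $\nu_{\mathbf y}$ be uniform. For a function $h$ on $E^N\times\mathfrak S_N$ and a test function $f$, put

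$$
\bar h(\mathbf y)=\sum_\theta\nu_{\mathbf y}(\theta)h(\mathbf y,\theta),\qquad
\bar{\mathcal L}f(\mathbf y)=\sum_\theta\nu_{\mathbf y}(\theta)\mathcal L_\theta f(\mathbf y).
$$

Throughout, the law of $\widehat{\mathbf X}^{(s)}_0$ converges weakly to some $\bar\rho_0$. The initial label is arbitrary.

**Definition 2.1.** A compact set $F\subset E^N$ is *$\varepsilon$-large* if

$$\limsup_{s\to\infty}\ \sup_{\varepsilon\le t\le1/\varepsilon}\mathbb P(\widehat{\mathbf X}^{(s)}_t\notin F)\le\varepsilon .$$

A bounded measurable function is *quasi-continuous* if, for every $\varepsilon\in(0,1)$, its restriction to some $\varepsilon$-large set is continuous.

**Assumption 2.2.** We consider the following conditions.

- **(C)** For all $T,\varepsilon>0$ there is a compact $K$ with $\limsup_s\mathbb P(\widehat{\mathbf X}_t\notin K\text{ for some }t\le T)\le\varepsilon$.
- **(Q)** The entries of $\mathcal Q_{\mathbf y}$ and the functions $\mathcal L_\theta f$, $f\in\mathcal D_N$, are quasi-continuous, and $\mathsf U$ contains an $\varepsilon$-large set for every $\varepsilon$.
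- **(U)** For each initial law, the martingale problem for $(\bar{\mathcal L},\mathcal D_N)$ has at most one solution in law. Solutions are càdlàg, and are required to be continuous when the species are.

Condition (C) is necessary for convergence of the paths. The intersection of two $\varepsilon/2$-large sets is $\varepsilon$-large. Moreover, $\nu$ is continuous on any subset of $\mathsf U$ on which $\mathcal Q$ is, because limits of invariant probabilities are invariant. Thus (Q) makes $\nu$ and $\bar{\mathcal L}f$ quasi-continuous.

Hypotheses (F1)–(F3) imply all three conditions. Condition (Q) also holds for arbitrary species and measurable rates in the following situation. Suppose the swapping process preserves a probability $\pi$ for every $s$, with $\pi(\mathsf U)=1$. Let the initial law be fixed and absolutely continuous with respect to the invariant lift of $\pi$ [DM, Proposition 2.11]. The laws of $Z_t$ are then uniformly absolutely continuous with respect to that lift, and Lusin's theorem gives (Q).

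### 2.2. Limits of the two descriptions

As in [DM, Lemma 3.5], we freeze the positions over a window of length proportional to $1/s$.

**Lemma 2.3.** Assume (Q). If $h(\cdot,\theta)$ is quasi-continuous for every $\theta$ and $0\le t'<t$, then

$$\mathbb E\bigl[h(Z_t)-\bar h(\widehat{\mathbf X}_t)\mid\mathcal F_{t'}\bigr]\longrightarrow0\quad\text{in }L^1\text{ as }s\to\infty.$$

*Proof.* Applying (2.1) to $f$ and $f^2$ gives

$$\mathbb E\bigl(f(\widehat{\mathbf X}_r)-f(\widehat{\mathbf X}_{r'})\bigr)^2\le C_f|r-r'|,\qquad f\in\mathcal D_N,\tag{2.2}$$

with $C_f$ independent of $s$. By Stone–Weierstrass, a quasi-continuous $\varphi$ is within $\varepsilon$ of some $f\in\mathcal D_N$ on an $\varepsilon$-large set. Hence, for every $\ell>0$,

$$\sup_{r,r'\in[t-\ell/s,\,t]}\mathbb E|\varphi(\widehat{\mathbf X}_r)-\varphi(\widehat{\mathbf X}_{r'})|\longrightarrow0.\tag{2.3}$$

Put $u=t-\ell/s$, which exceeds $t'$ for large $s$, and $\mathbf y=\widehat{\mathbf X}_u$. By (2.3) we may replace $h(Z_t)-\bar h(\widehat{\mathbf X}_t)$ by $h(\mathbf y,\Lambda_t)-\bar h(\mathbf y)$. Let $g_r=e^{s(t-r)\mathcal Q_{\mathbf y}}h(\mathbf y,\cdot)$. The second martingale in (2.1) and integration by parts give

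$$
\mathbb E[h(\mathbf y,\Lambda_t)\mid\mathcal F_u]=g_u(\Lambda_u)+s\int_u^t\mathbb E\bigl[\bigl((\mathcal Q_{\widehat{\mathbf X}_r}-\mathcal Q_{\mathbf y})g_r\bigr)(\Lambda_r)\mid\mathcal F_u\bigr]dr .
$$

The last term tends to $0$ in $L^1$ by (2.3). The first differs from $\bar h(\mathbf y)$ by at most $\|h\|_\infty m_\ell(\mathbf y)$, where

$$m_\ell(\mathbf y)=\max_\theta\|e^{\ell\mathcal Q_{\mathbf y}}(\theta,\cdot)-\nu_{\mathbf y}\|_{TV}\le2 .$$

On an $\varepsilon$-large subset of $\mathsf U$ on which $\mathcal Q$ is continuous, $m_\ell$ decreases to $0$, uniformly by Dini's theorem. Let $s\to\infty$, then $\ell\to\infty$, then $\varepsilon\to0$. ∎

**Theorem 2.4.** Assume (C) and (Q).

1. Every sequence $s\to\infty$ has a subsequence along which $\widehat{\mathbf X}^{(s)}$ converges in law, in $D([0,\infty),E^N)$, to a solution of the martingale problem for $\bar{\mathcal L}$ with initial law $\bar\rho_0$.
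2. If (U) also holds, this solution $\bar{\mathbf Y}$ is Markov and, for $0<t_1<\dots<t_J$,
$$(\widehat{\mathbf X}^{(s)},\Lambda_{t_1},\dots,\Lambda_{t_J})\Rightarrow(\bar{\mathbf Y},\Xi_1,\dots,\Xi_J).$$
Given $\bar{\mathbf Y}$, the $\Xi_i$ are independent with laws $\nu_{\bar{\mathbf Y}_{t_i}}$. In particular (1.1) holds. Moreover $\mathbb Eh(Z_t)\to\mathbb E\bar h(\bar{\mathbf Y}_t)$ for $t>0$ and $h$ as in Lemma 2.3.
3. Under (U), for every $T>0$,
$$\frac1T\int_0^T\delta_{\mathbf X^{(s)}_t}\,dt\Rightarrow\frac1T\int_0^T\sum_\theta\nu_{\bar{\mathbf Y}_t}(\theta)\,\delta_{\theta\bar{\mathbf Y}_t}\,dt .$$

*Proof.* (1) Condition (C) and the first martingale in (2.1) give relative compactness [EK, Theorems 3.9.1 and 3.9.4]. Let $(\mathbf Y,\Xi_1,\dots,\Xi_J)$ be a limit point of $(\widehat{\mathbf X},\Lambda_{t_1},\dots,\Lambda_{t_J})$. Estimate (2.2) passes to $\mathbf Y$, which therefore has no fixed times of discontinuity. So the positions converge jointly at any finite set of times.

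By the portmanteau theorem, $\mathbb P(\mathbf Y_t\notin F)\le\varepsilon$ if $F$ is $\varepsilon$-large and $\varepsilon\le t\le1/\varepsilon$. By Tietze's theorem, a quasi-continuous function agrees on such a set with a continuous function having the same bound. When passing to the limit at positive times, we may therefore treat quasi-continuous functions as continuous.

Let $\mathcal G_t$ be generated by the $\mathbf Y_r$ with $r\le t$ and the $\Xi_i$ with $t_i\le t$. Let $V$ be a bounded continuous function of finitely many of the variables generating $\mathcal G_{t'}$, and let $V^{(s)}$ be its counterpart at speed $s$. For $t>t'$,

$$\mathbb E\bigl[V^{(s)}\bigl(f(\widehat{\mathbf X}_t)-f(\widehat{\mathbf X}_{t'})\bigr)\bigr]=\int_{t'}^t\mathbb E\bigl[V^{(s)}\mathcal L_{\Lambda_r}f(\widehat{\mathbf X}_r)\bigr]dr .$$

By Lemma 2.3 the integrand converges boundedly to $\mathbb E[V\bar{\mathcal L}f(\mathbf Y_r)]$. Thus $\mathbf Y$ solves the martingale problem in the filtration $(\mathcal G_t)$.

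(2) Under (U) the law of $\mathbf Y$ is determined, and $\mathbf Y$ is Markov with respect to $(\mathcal G_t)$ [EK, Theorem 4.4.2]. For $t'<t_i$ and $V$ as above, Lemma 2.3 gives

$$\mathbb E[Vg(\Xi_i)]=\mathbb E[V\nu_{\mathbf Y_{t_i}}(g)].$$

Since $\mathbf Y_{t_i}=\mathbf Y_{t_i-}$ almost surely, $\Xi_i$ has law $\nu_{\mathbf Y_{t_i}}$ given $(\mathbf Y_r)_{r\le t_i}$ and $\Xi_1,\dots,\Xi_{i-1}$. The Markov property at $t_i$ allows us to add the future of $\mathbf Y$ to this conditioning. This identifies the limit point.

(3) For $f\in C_b(E^N)$, let $h(\mathbf y,\theta)=f(\theta\mathbf y)$ and $e_t=h(Z_t)-\bar h(\widehat{\mathbf X}_t)$. Lemma 2.3 gives $\mathbb E[e_ue_t]\to0$ for $u<t$, so $\int_0^Te_t\,dt\to0$ in $L^2$. Approximating $\bar h$ as in (1), we obtain

$$\int_0^Tf(\mathbf X_t)\,dt\Rightarrow\int_0^T\bar h(\bar{\mathbf Y}_t)\,dt .$$

Since this holds for every $f$, the random probability measures converge [Ka, Theorem 16.16]. ∎

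## 3. Nondegenerate diffusions

For nondegenerate diffusions (Q) is automatic, and the conclusion is stronger. In this section $E=\mathbb R^d$, $\mathcal D=C_c^2(\mathbb R^d)$ and $n=Nd$.

**Assumption 3.1.** The species are diffusions with generators

$$A_m=\tfrac12\operatorname{tr}(c_m\nabla^2)+b_m\cdot\nabla,$$

where $c_m$ is continuous and positive definite and $b_m$ is measurable and locally bounded. Hypothesis (F1) holds, and $\mathsf U$ has full Lebesgue measure.

For instance, (F1) holds if $\operatorname{tr}c_m(x)+2x\cdot b_m(x)\le C(1+|x|^2)$, since $1+|x|^2$ is then a common Lyapunov function. We write $c_\theta$ for the diffusion matrix of $\mathcal L_\theta$. By approximation, the martingale problems on $\mathcal D_N$ and on $C_c^2(\mathbb R^n)$ coincide.

Call an Itô process *$\delta$-nondegenerate* if its diffusion matrix lies between $\delta I$ and $\delta^{-1}I$ and its drift is bounded by $\delta^{-1}$. If $Y$ has this property up to a stopping time $\zeta$, Krylov's estimate [Kr1, Section 2.3] gives

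$$\mathbb E\int_0^\zeta e^{-t}|f(Y_t)|\,dt\le C(n,\delta)\,\|f\|_{L^n}.\tag{3.1}$$

This controls only time integrals. The next result gives control at fixed times.

**Proposition 3.2.** Under Assumption 3.1, let $s_j\to\infty$, and let $g_j$ be uniformly bounded Borel functions on $\mathbb R^n\times\mathfrak S_N$ with $g_j\rightharpoonup0$. Then

$$\mathbb E_{(\mathbf y,\theta)}\,g_j(Z^{(s_j)}_t)\longrightarrow0,$$

locally uniformly in $(t,\mathbf y,\theta)\in(0,\infty)\times\mathbb R^n\times\mathfrak S_N$.

*Proof.* See Appendix A. ∎

We also need a uniqueness criterion that does not depend on the weights.

**Proposition 3.3.** Let $L_1,\dots,L_m$ be diffusion operators on $\mathbb R^n$, with continuous positive definite matrices $c^{(i)}$ and locally bounded measurable drifts. Suppose that for every $\mathbf y$ there are a positive definite matrix $\bar c$ and $k_0<1$ such that

$$\Bigl\|\max_i\bigl|\operatorname{tr}\bigl((c^{(i)}(\mathbf y)-\bar c)\nabla^2u\bigr)\bigr|\Bigr\|_{L^2}\le k_0\,\|\operatorname{tr}(\bar c\,\nabla^2u)\|_{L^2},\qquad u\in H^2(\mathbb R^n).\tag{3.2}$$

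Then, for all measurable weights $p_i\ge0$ with sum one, the martingale problem for $\sum_ip_iL_i$ has at most one continuous solution for each initial law.

*Proof.* See Appendix B. ∎

**Theorem 3.4.** Let Assumption 3.1 hold.

1. Every bounded Borel function is quasi-continuous, and (C) and (Q) hold.
2. If (U) holds, so do all the conclusions of Theorem 2.4. Moreover, the laws of $(Z^{(s)}_{t_i})_{i\le J}$ and of $(\mathbf X^{(s)}_{t_i})_{i\le J}$ converge in total variation.
3. Condition (U) holds in each of the following cases.
   - (a) $N=2$.
   - (b) $c_m=T_mc$ for a common matrix field $c$ and constants $T_m>0$ with $(\sum_mT_m)^2>(N-1)\sum_mT_m^2$.
   - (c) $\nu$ agrees almost everywhere with a continuous function. This is so when the exchanges preserve a product of targets with continuous positive densities.

*Proof.* (1) Condition (C) follows from (F1). Given a bounded Borel $\varphi$ and $\varepsilon>0$, choose a ball $B$ that, for large $s$, contains the positions up to time $1/\varepsilon$ with probability at least $1-\varepsilon/2$. Lusin's theorem gives compact sets $F_j\subset B\cap\mathsf U$ on which $\varphi$ is continuous, with $|B\setminus F_j|\to0$.

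If no $F_j$ were $\varepsilon$-large, there would be $s_j\to\infty$ and $t_j\in[\varepsilon,1/\varepsilon]$ with

$$\mathbb P(\widehat{\mathbf X}^{(s_j)}_{t_j}\in B\setminus F_j)\ge\varepsilon/2 .$$

Since the initial laws are tight, this contradicts Proposition 3.2.

(2) Fix $t>0$ and $s_j\to\infty$. Let $\mu_j$ be the law of $Z_t^{(s_j)}$ and $\mu$ its weak limit. By (1) and Theorem 2.4, $\mu_j(g)\to\mu(g)$ for every bounded Borel $g$. Proposition 3.2, applied to the indicator of a null set, shows that $\mu$ is absolutely continuous.

Choose $|g_j|\le1$ attaining $\|\mu_j-\mu\|_{TV}$, and pass to a subsequence with $g_j\rightharpoonup g$. Then

$$\|\mu_j-\mu\|_{TV}=\mu_j(g_j-g)+(\mu_j-\mu)(g)+\mu(g-g_j)\longrightarrow0,$$

the first term by Proposition 3.2. In particular, the transition kernels of $Z$ converge in total variation from every fixed starting point. For probabilities $\mu_j,\mu$ and kernels $P_j,P$,

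$$\|\mu_j\otimes P_j-\mu\otimes P\|_{TV}\le\|\mu_j-\mu\|_{TV}+\int\|P_j(z,\cdot)-P(z,\cdot)\|_{TV}\,\mu(dz).$$

The Markov property and induction on $J$ give the claim for $Z$, and hence for its image $\mathbf X$.

(3) In cases (a) and (b) we check (3.2) for the operators $\mathcal L_\theta$.

In case (a), let $\bar c$ and $c'$ be half the sum and half the difference of the two matrices $c_\theta(\mathbf y)$. Both $\bar c\pm c'$ are positive definite, so $|\xi\cdot c'\xi|\le k_0\,\xi\cdot\bar c\,\xi$ for some $k_0<1$. Plancherel's theorem gives (3.2).

In case (b), put

$$\kappa=\frac{\sum_mT_m^2}{\sum_mT_m},\qquad\bar c=\kappa\bigoplus_kc(y^k),\qquad S_k=\operatorname{tr}(c(y^k)\nabla_k^2).$$

By Cauchy–Schwarz, for every $\theta$,

$$\Bigl|\sum_k(T_{\theta(k)}-\kappa)S_ku\Bigr|^2\le\sum_m(T_m-\kappa)^2\sum_k|S_ku|^2 .$$

The symbols of the $S_k$ have the same sign, so $\sum_k\|S_ku\|_{L^2}^2\le\|\sum_kS_ku\|_{L^2}^2$. Thus (3.2) holds with $k_0^2=N-(\sum T_m)^2/\sum T_m^2<1$.

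In case (c), changing $\nu$ on a null set does not change the solutions, by (3.1). Uniqueness then follows from the theorem of Stroock and Varadhan for continuous positive definite matrices and locally bounded drifts [SV, Chapters 7 and 10]. If the exchanges preserve a positive density $h_0$, then $\nu_{\mathbf y}(\theta)$ is proportional to $h_0(\theta\mathbf y)$ for almost every $\mathbf y$ [DM, Section 3.1]. ∎

Case (c) includes the Langevin replicas with Metropolis rates of [DLPD, DM], for which it strengthens the mode of convergence. It also covers every discontinuous exchange rule that preserves the same targets and for which $\mathsf U$ has full measure.

## 4. A Brownian benchmark without a limit

Case (a) of Theorem 3.4 does not extend to any larger $N$. Fix $N\ge3$, $d\ge1$ and $\varrho>10$, and take

$$A_1=\tfrac\varrho2\Delta,\qquad A_2=\dots=A_N=\tfrac12\Delta .$$

Write $y^k_1$ for the first component of $y^k$, and let $\mathsf C=\{y_1^1<\dots<y_1^N\}$. The process starts at $(\mathbf x_0,\mathrm{id})$, with $\mathbf x_0\in\mathsf C$.

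**Theorem 4.1.** There are Borel rates with $0<\inf\gamma_{ab}\le\sup\gamma_{ab}<\infty$ for all $a<b$, locally constant outside a closed null set, and a permutation-invariant $f\in C_c(\mathbb R^n)$, such that

$$\int_0^\infty e^{-t}\,\mathbb Ef(\mathbf X_t^{(s)})\,dt=\int_0^\infty e^{-t}\,\mathbb Ef(\widehat{\mathbf X}_t^{(s)})\,dt$$

has no limit as $s\to\infty$. In particular, for a set of times of positive measure, the one-time laws of neither process converge.

These rates satisfy Assumption 3.1, so only (U) can fail. The proof exploits two different ways of averaging. At fixed $s$, very fine oscillations of the rates are averaged in space. For fixed rates and large $s$, the label is averaged first. We arrange for successive spatial scales to produce two different diffusions in turn.

### 4.1. A family of rates

In this section $|w|$ denotes the sum of the coordinates of a nonnegative vector. Let

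$$\mathsf W=\{w\in[0,\infty)^3:1\le|w|\le503\},\qquad\varepsilon_0=\frac{\varrho-10}{9(N+\varrho-1)},\qquad\beta=\frac{\varrho-1}{9(1+N\varepsilon_0)} .$$

Given a Borel field $w:\mathsf C\to\mathsf W$, set $w_k=0$ for $k>3$ and $q_k=w_k+\varepsilon_0|w|$ for $k\le N$. Define

$$\gamma_{1b}(\theta\mathbf y)=q_{\theta^{-1}(b)}(\mathbf y),\qquad\mathbf y\in\mathsf C,\quad\theta\in\mathfrak S_N,\quad b\ge2 .$$

All other rates, and all rates on the null set not covered by the $\theta\mathsf C$, equal $1$. The rates are bounded above and below by positive constants independent of $w$.

For $\mathbf y\in\mathsf C$, the frozen chain is in detailed balance with the weights $q_{\theta^{-1}(1)}$. The averaged variance of replica $k$ is therefore

$$1+(\varrho-1)\frac{q_k}{|q|}=\beta\Bigl(1+\frac{9w_k}{|w|}\Bigr).$$

Let $\Delta_k$ be the Laplacian in $y^k$. For $a\in(0,\infty)^3$ put

$$L_a=\frac\beta2\Bigl(\sum_{k\le3}\frac{12a_k}{|a|}\Delta_k+\sum_{k>3}\Delta_k\Bigr),$$

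which depends on $a$ only up to a scalar factor. Then

$$\bar{\mathcal L}=L_{\mathsf A(w)}\ \text{ on }\mathsf C,\qquad\text{where }\mathsf A(w)=|w|(1,1,1)+9w .$$

Extend functions on $\mathsf C$ by permutation invariance, and by zero on the remaining null set. Write

$$G_s^w(f)=\mathbb E\int_0^\infty e^{-t}f(\widehat{\mathbf X}_t^{(s)})\,dt .$$

Fix an open cube $D_0$ centred at $\mathbf x_0$, with closure in $\mathsf C$.

**Lemma 4.2.** There are $C_0,c_0>0$, independent of $s$ and $w$, with the following properties.

1. $|G_s^w(f)|\le C_0\|f\|_{L^n(\mathsf C)}$ and $G_s^w(\mathbf 1_{D_0})\ge c_0$.
2. For fixed $w$ and $u\in C_c^\infty(\mathsf C)$, $G_s^w\bigl((1-L_{\mathsf A(w)})u\bigr)\to u(\mathbf x_0)$ as $s\to\infty$.
3. For fixed $s$ and bounded Borel $f$, $w_j\rightharpoonup w$ implies $G_s^{w_j}(f)\to G_s^w(f)$.

*Proof.* (1) The first bound is (3.1). By Doob's inequality, the positions stay in $D_0$ for a fixed positive time with probability at least $1/2$, which gives the second.

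(2) Itô's formula gives $u(\mathbf x_0)=\mathbb E\int_0^\infty e^{-t}(u-\mathcal L_{\Lambda_t}u)(\widehat{\mathbf X}_t)\,dt$. By Lemma 2.3 and Theorem 3.4(1), we may replace $\mathcal L_{\Lambda_t}u$ by $\bar{\mathcal L}u$ in the limit. This function is permutation invariant, because $u$ is and $\nu_{\sigma\mathbf y}(\theta)=\nu_{\mathbf y}(\theta\sigma)$.

(3) Let $\Gamma$ bound the total exchange rate for all $w$, and put $\mathcal J_w=I+\mathcal Q/\Gamma$. Let $R$ be the resolvent, at $1+s\Gamma$, of the process without exchanges. Conditioning on the proposal times gives

$$G_s^w(f)=\sum_{m\ge0}\bigl[(s\Gamma R\mathcal J_w)^mRf\bigr](\mathbf x_0,\mathrm{id}),$$

and the series converges uniformly in $w$.

The entries of $\mathcal J_w$ are affine in $w$. So if $g_j\to g$ boundedly and pointwise, then $\mathcal J_{w_j}g_j\rightharpoonup\mathcal J_wg$. For each label, $R$ is convolution with an integrable kernel, whence $R\mathcal J_{w_j}g_j\to R\mathcal J_wg$ boundedly and pointwise. By induction every term of the series converges. ∎

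### 4.2. Laminates

A *splitting* of $a\in(0,\infty)^3$ in direction $i\le3$ is a finite convex combination

$$\frac a{a_i}=\sum_lp_l\,\frac{a^{(l)}}{a^{(l)}_i}.\tag{4.1}$$

This is the classical homogenisation formula for layered non-divergence operators. To *laminate* a set $D$ with period $\varepsilon$, divide $\mathbb R/\mathbb Z$ into intervals $I_l$ of lengths $p_l$, and cut $D$ into the pieces $D\cap\{y_1^i/\varepsilon\in I_l\}$.

**Lemma 4.3.** Let $a(\cdot)$ be a Borel field on $\mathsf C$ with finitely many values. Suppose it equals a constant with splitting (4.1) on a Borel set $D\subset D_0$. Let $a^\varepsilon$ be obtained by laminating $D$ and putting $a^{(l)}$ on the $l$-th piece. For $u\in C_c^\infty(\mathsf C)$, $\eta>0$ and all small $\varepsilon$, there is $u^\varepsilon\in C_c^\infty(\mathsf C)$ with

$$\|u^\varepsilon-u\|_\infty\le\eta,\qquad\|(1-L_{a^\varepsilon})u^\varepsilon-(1-L_a)u\|_{L^n}\le\eta .$$

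*Proof.* Let $\alpha(a)=6\beta a_i/|a|$ be the coefficient of $\Delta_i$ in $L_a$. Both $L_a/\alpha(a)$ and $1/\alpha(a)$ are linear in $a/a_i$. By (4.1), the functions

$$\phi_l=\mathbf 1_D\,\frac{L_au-L_{a^{(l)}}u}{\alpha(a^{(l)})}$$

therefore satisfy $\sum_lp_l\phi_l=0$. Hence, on all of $\mathsf C$,

$$L_{a^\varepsilon}u+\alpha(a^\varepsilon)\sum_l\phi_l\,(\mathbf 1_{I_l}-p_l)(y_1^i/\varepsilon)=L_au .\tag{4.2}$$

Choose $\tilde\phi_l\in C_c^\infty(\mathsf C)$ close to $\phi_l$ in $L^n$. Then choose smooth periodic $\psi_l$ with $\psi_l''$ close in $L^n(0,1)$ to the mean-zero function $\mathbf 1_{I_l}-p_l$. Put

$$u^\varepsilon=u+\varepsilon^2\sum_l\tilde\phi_l\,\psi_l(y_1^i/\varepsilon).$$

Then

$$L_{a^\varepsilon}u^\varepsilon=L_{a^\varepsilon}u+\alpha(a^\varepsilon)\sum_l\tilde\phi_l\,\psi_l''(y_1^i/\varepsilon)+O(\varepsilon),$$

with the error supported in a fixed compact set. Comparing with (4.2),

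$$\limsup_{\varepsilon\to0}\|L_{a^\varepsilon}u^\varepsilon-L_au\|_{L^n}\le6\beta\sum_l\Bigl(\|\tilde\phi_l-\phi_l\|_{L^n}+\|\tilde\phi_l\|_{L^n}\|\psi_l''-\mathbf 1_{I_l}+p_l\|_{L^n(0,1)}\Bigr).$$

The right-hand side can be made arbitrarily small, and $u^\varepsilon\to u$ uniformly and in $L^n$. ∎

The key point is that two different vectors admit splittings with the same weights and one common part. For $x\in\{2,3\}$ write $x^*=5-x$, and set

$$\mathbf b=\tfrac12(x,1,1)+\tfrac12(1,1,x^*),\qquad\mathbf b'=\tfrac12(x,1,1)+\tfrac12(1,x^*,1).\tag{4.3}$$

These are splittings in directions $2$ and $3$. In direction $1$ we have

$$\frac{(x,1,1)}x=\frac29\,\frac{\mathbf b}{b_1}+\frac29\,\frac{\mathbf b'}{b'_1}+\frac59\,\frac{(10,1,1)}{10}.\tag{4.4}$$

Indeed, the last two coordinates of (4.4) read $\frac1x=\frac29\cdot\frac{x^*+3}{x+1}+\frac1{18}$. This is $\frac13=\frac5{18}+\frac1{18}$ for $x=3$, and $\frac12=\frac8{18}+\frac1{18}$ for $x=2$.

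Let $\mathbf v_k(x)$ be the vector with entry $x$ in place $k$ and $1$ elsewhere. A *cell* is a finite union of boxes carrying a pair of vectors $(a^+,a^-)$. It is

- *active of type $k$* if the pair is $(\mathbf v_k(x),\mathbf v_k(x^*))$ with $x\in\{2,3\}$;
- *final of type $k$* if both vectors are $\mathbf v_k(10)$.

The weights and directions in (4.3) and (4.4) do not depend on $x$, so the same laminations split both members of a pair. A *round* applies (4.4) and then (4.3), with coordinates permuted as needed, to an active cell of type $k$. The *nominal fraction* of a resulting piece is the product of the weights leading to it. A round leaves the nominal fraction $5/9$ final of type $k$, $2/9$ active of type $k$, and $1/9$ active of each other type.

After two rounds, the active cells have total nominal fraction $16/81$. The final cells of type $l$ have total nominal fraction

$$\pi_l=\tfrac{55}{81}\quad(l=k),\qquad\pi_l=\tfrac5{81}\quad(l\ne k).$$

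### 4.3. Construction of the rates

*Proof of Theorem 4.1.* Define $\omega(\mathbf v_1(3))=(31,7,7)$ and $\omega(\mathbf v_1(2))=(25,10,10)$, and extend $\omega$ by permuting coordinates. With $\mathbf e_l$ the unit vectors,

$$\mathsf A(31,7,7)=108\,(3,1,1),\qquad\mathsf A(25,10,10)=135\,(2,1,1),\qquad\mathsf A(\mathbf e_l)=\mathbf v_l(10).\tag{4.5}$$

*Initial fields.* On $D_0$ take $a^+=\mathbf v_1(3)$, $a^-=\mathbf v_1(2)$ and $w=\omega(a^+)$. On $\mathsf C\setminus D_0$ take $a^\pm=\mathbf v_1(10)$ and $w=\mathbf e_1$. Choose $u\in C_c^\infty(\mathsf C)$ equal to $(y_1^1)^2$ on $D_0$. Using these initial fields, define once and for all $f^\pm=(1-L_{a^\pm})u$. Then

$$f^--f^+=\tfrac65\beta\,\mathbf 1_{D_0}.\tag{4.6}$$

Set $u^\pm=u$, and fix $\eta>0$ with $(3+C_0)\eta<\frac35\beta c_0$.

*The stages.* Stage $j\ge1$ performs two rounds on each active cell $D$. Let $\chi_j$ be $+$ for even $j$ and $-$ for odd $j$.

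On the new active cells put $w=\omega(a^{\chi_j})$. Let $z$ be the sum of these vectors over the new active cells inside $D$, weighted by their nominal fractions. Its coordinates are at most $31\cdot16/81$, while those of the old value $w(D)$ lie in $[7,31]$. On the new final cells of type $l$ put

$$w=\kappa_l\mathbf e_l,\qquad\kappa_l=\frac{w_l(D)-z_l}{\pi_l}.$$

We have $\frac{71}{81}\le w_l(D)-z_l\le31$, so $1\le\kappa_l\le503$. By construction, the nominal mean of the new values is $w(D)$.

Give each intermediate cell the nominal mean of the values of its descendants at the end of the stage. This lies in the convex set $\mathsf W$. Each single lamination then replaces $w$ by a field $w^\varepsilon$ with $w^\varepsilon\rightharpoonup w$ as $\varepsilon\to0$.

*Periods and speeds.* Each stage has finitely many laminations. Number all of them consecutively by $m=1,2,\dots$. Take the period of the $m$-th so small that the following hold.

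- Lemma 4.3 updates both $u^+$ and $u^-$, for the fields $a^+$ and $a^-$, with error at most $\eta2^{-m}$.
- For each speed $s_i$ already chosen, $G^w_{s_i}(f^\pm)$ changes by at most $\eta2^{-m}$. This is possible by Lemma 4.2(3).
- Each piece has at most $1.1$ times its nominal share of the volume of its parent.

At every step the current fields and functions satisfy

$$|u^\pm(\mathbf x_0)-u(\mathbf x_0)|\le\eta,\qquad\|(1-L_{a^\pm})u^\pm-f^\pm\|_{L^n}\le\eta .$$

Let $w^{(j)}$ be the field at the end of stage $j$. At that moment $L_{\mathsf A(w^{(j)})}=L_{a^{\chi_j}}$ everywhere, by (4.5). By Lemma 4.2(1) and (2), we can choose $s_j\ge j$ with

$$\bigl|G_{s_j}^{w^{(j)}}(f^{\chi_j})-u(\mathbf x_0)\bigr|\le(2+C_0)\eta .$$

We then begin stage $j+1$.

*The limit.* Each new active cell results from four laminations, so a stage multiplies the active volume by at most $1.1^4\cdot16/81<1/2$. Final cells are never modified. Hence $w^{(j)}$ converges almost everywhere to a field $w$, which is locally constant outside a closed null set. Put $w=\mathbf e_1$ where it is still undefined.

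By Lemma 4.2(3) and the choice of the periods,

$$\bigl|G_{s_j}^{w}(f^{\chi_j})-u(\mathbf x_0)\bigr|\le(3+C_0)\eta\qquad\text{for every }j .$$

For even $j$ and odd $j'$, equation (4.6) and Lemma 4.2(1) give

$$G^w_{s_j}(f^+)-G^w_{s_{j'}}(f^+)\ge\tfrac65\beta c_0-2(3+C_0)\eta>0 .$$

By Lemma 4.2(1), a positive gap remains when $f^+$ is replaced by some $f\in C_c(\mathsf C)$ close to it in $L^n$. The assertion about one-time laws follows by dominated convergence. ∎

**Corollary 4.4.** For some Borel $k:\mathbb R^3\to\{1,2,3\}$, the martingale problem for (1.2) has two different solutions from the same point.

*Proof.* Take $N=3$ and $d=1$. Almost everywhere on $\mathsf C$, the field $w$ is a multiple of a unit vector. So $\bar{\mathcal L}=\frac\beta2(\Delta+9\partial^2_{k(\mathbf y)})$ almost everywhere there, and by symmetry on $\mathbb R^3$. Theorem 2.4(1), applied along the even and the odd speeds, gives two solutions with different values of $\mathbb E\int_0^\infty e^{-t}f(\mathbf Y_t)\,dt$. Null sets are irrelevant by (3.1), and a linear time change removes the factor $\beta/2$. ∎

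Three values is the smallest possible number. By Proposition 3.3 and the proof of case (a), uniqueness holds in every dimension when the diffusion matrix takes two positive definite values.

For three Brownian species with variances $(\varrho,1,1)$ and $0<\varrho<4$, case (b) gives convergence for all rates satisfying Assumption 3.1. Theorem 4.1 gives failure for $\varrho>10$. We do not settle the range $4\le\varrho\le10$.

## Appendix A. Proof of Proposition 3.2

Besides (3.1) we use two classical results.

*Interior regularity.* Let $P_t$ be the semigroup of a non-explosive diffusion whose generator $L$ has a continuous positive definite matrix and a locally bounded drift. For bounded Borel $g$ and $h$, the function

$$v(t)=P_tg+\int_0^tP_rh(t-r)\,dr$$

is continuous for $t>0$, belongs to $W^{1,2}_{p,\mathrm{loc}}$ for all $p<\infty$, and solves $\partial_tv=Lv+h$. Its interior norms are bounded by $C(\|v\|_\infty+\|h\|_\infty)$. The constant depends on the coefficients only through their local bounds, the ellipticity and the modulus of continuity of the matrix. For smooth data this is the $L^p$ theory of [Li, Chapter VII], applied on an exhaustion by balls. The interior estimate and a monotone class argument extend it to Borel data.

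*The hitting estimate* [KS]. Given $(t,\mathbf y)$ and $r\le1$, let

$$\mathcal C_r=[t-r^2,t+r^2]\times\bar B_r(\mathbf y),\qquad\mathcal C_r^-=[t-r^2,t-r^2/2]\times\bar B_{r/2}(\mathbf y).$$

Let $H\subset\mathcal C_r^-$ be closed, with $|H|\ge|\mathcal C_r^-|/3$. Suppose $(t',Y_0)\in\mathcal C_{r/2}$ and $Y$ is $\delta$-nondegenerate while in the ball. Then $(t'-u,Y_u)_{u\ge0}$ hits $H$ no later than the side or the bottom of $\mathcal C_r$, with probability at least $p_*=p_*(n,\delta)>0$.

Assume $|g_j|\le1$, and put

$$u_j(t,\mathbf y,\theta)=\mathbb E_{(\mathbf y,\theta)}g_j(Z_t^{(s_j)}),\qquad\mathcal A_j=\mathcal L_\theta+s_j\mathcal Q_{\mathbf y}.$$

Let $\Gamma$ be the proposal rate at unit speed. Conditioning on the first proposal puts $e^{s_j\Gamma t}u_j(t,\cdot,\theta)$ in the form of $v$ above, on bounded time intervals. Thus $u_j$ is continuous for $t>0$, lies in $W^{1,2}_{p,\mathrm{loc}}$ and solves $\partial_tu_j=\mathcal A_ju_j$.

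*Step 1. The initial label is forgotten.* Let $t>0$, and let $\mathbf y\in\mathsf U$ be a Lebesgue point of $\mathcal Q$. Consider

$$v_j(r,\mathbf z,\theta)=u_j\bigl(t+r/s_j,\ \mathbf y+\mathbf z/\sqrt{s_j},\ \theta\bigr).$$

In the rescaled equation, the matrices converge locally uniformly to $c_\theta(\mathbf y)$ and the drifts tend to zero. The coupling matrices $\mathcal Q_{\mathbf y+\mathbf z/\sqrt{s_j}}$ are bounded and converge to $\mathcal Q_{\mathbf y}$ in $L^1_{\mathrm{loc}}$.

By the interior estimate with $p>n+2$, every subsequence has a further subsequence converging locally uniformly to a bounded solution of

$$\partial_rv=\tfrac12\operatorname{tr}(c_\theta(\mathbf y)\nabla^2v)+\mathcal Q_{\mathbf y}v\qquad\text{on }\mathbb R^{1+n}.$$

The symbol of this system is $i\xi_0I+\frac12\operatorname{diag}(\xi\cdot c_\theta(\mathbf y)\xi)-\mathcal Q_{\mathbf y}$. For $(\xi_0,\xi)\ne0$ it is strictly diagonally dominant, hence invertible. The Fourier transform of $v$ is therefore supported at the origin, so $v$ is a bounded polynomial and is constant in $(r,\mathbf z)$. Then $\mathcal Q_{\mathbf y}v=0$, and since $\mathbf y\in\mathsf U$, $v$ is constant in $\theta$ too. Consequently

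$$\max_\theta u_j-\min_\theta u_j\longrightarrow0\quad\text{almost everywhere.}\tag{A.1}$$

*Step 2. Asymptotic equicontinuity.* Fix $(t,\mathbf y)$ and $r<1\wedge\sqrt t$. Let $m_j$ and $M_j$ be the minimum and the maximum of $u_j$ on $\mathcal C_r\times\mathfrak S_N$, and put $\Omega(r)=\limsup_j(M_j-m_j)$.

After changing the sign of $u_j$ if necessary, $u_j(\cdot,\mathrm{id})\ge(m_j+M_j)/2$ on at least half of $\mathcal C_r^-$. By (A.1), for $\eta>0$ and large $j$, the closed set

$$H_j=\mathcal C_r^-\cap\Bigl\{\min_\theta u_j\ge\tfrac12(m_j+M_j)-\eta\Bigr\}$$

fills at least a third of $\mathcal C_r^-$.

The process $u_j(t'-u,Z_u)$, $u<t'$, is a bounded right-continuous martingale. Stop it on $H_j$ or on the side or the bottom of $\mathcal C_r$. The hitting estimate gives

$$u_j\ge m_j+p_*\bigl(\tfrac12(M_j-m_j)-\eta\bigr)\qquad\text{on }\mathcal C_{r/2}\times\mathfrak S_N,$$

with $p_*$ independent of $j$ and $r$. Hence $\Omega(r/2)\le(1-p_*/2)\,\Omega(r)$, and $\Omega(r)\to0$ as $r\to0$.

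*Step 3. A corrector.* Fix a ball $B$ and $\eta>0$. We construct compactly supported $V_j\in W^{2,2n}$, depending also on the label, such that

$$\|V_j\|_\infty\to0,\qquad\limsup_j\|\mathcal A_jV_j+g_j\|_{L^n(B)}\le C_B\,\eta .\tag{A.2}$$

For $\mathbf y\in\mathsf U$ the kernel of $\mathcal Q_{\mathbf y}$ consists of the constants, which every $\mathcal Q_{\mathbf z}$ annihilates. So there is $K_{\mathbf y}<\infty$ with

$$|(\mathcal Q_{\mathbf z}-\mathcal Q_{\mathbf y})v|\le K_{\mathbf y}\|\mathcal Q_{\mathbf z}-\mathcal Q_{\mathbf y}\|\,|\mathcal Q_{\mathbf y}v|\qquad\text{for all }\mathbf z\text{ and }v .$$

By the Lebesgue differentiation and Vitali covering theorems, we can choose finitely many disjoint balls $B_\alpha\subset B$, with centres $\mathbf y_\alpha\in\mathsf U$, such that

$$\Bigl\|\max_\theta\|c_\theta-c_\theta(\mathbf y_\alpha)\|+K_{\mathbf y_\alpha}\|\mathcal Q-\mathcal Q_{\mathbf y_\alpha}\|\Bigr\|_{L^{2n}(B_\alpha)}\le\eta\,|B_\alpha|^{1/(2n)}.\tag{A.3}$$

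We take them to cover so much of $B$ that there are $\phi_\alpha\in C_c^\infty(B_\alpha)$ with $0\le\phi_\alpha\le1$ and $\|1-\sum_\alpha\phi_\alpha\|_{L^n(B)}\le\eta$.

Let $V_{j\alpha}$ solve the constant-coefficient system

$$V-\tfrac12\operatorname{tr}(c_\theta(\mathbf y_\alpha)\nabla^2V)-s_j\mathcal Q_{\mathbf y_\alpha}V=g_j\mathbf 1_{B_\alpha}\qquad\text{on }\mathbb R^n .$$

By diagonal dominance, its symbol $\mathsf M(\xi)$ satisfies $\|\mathsf M^{-1}\|\le C_B(1+|\xi|)^{-2}$. The derivatives of $\mathsf M$ do not involve $s_j\mathcal Q_{\mathbf y_\alpha}$. Hence the derivatives of order $k$ of $\mathsf M^{-1}$ are bounded by $C_{B,k}(1+|\xi|)^{-2-k}$, uniformly in $j$ and $\alpha$. Mikhlin's multiplier theorem, followed by the equation itself, gives

$$\|V_{j\alpha}\|_{W^{2,2n}}+s_j\|\mathcal Q_{\mathbf y_\alpha}V_{j\alpha}\|_{L^{2n}}\le C_B|B_\alpha|^{1/(2n)}.\tag{A.4}$$

The Fourier transforms of $g_j\mathbf 1_{B_\alpha}$ are bounded in $L^2\cap L^\infty$ and tend to zero pointwise. The decay of $\mathsf M^{-1}$ then gives $V_{j\alpha}\to0$ in $L^2$. By (A.4) and compact embedding, $V_{j\alpha}\to0$ in $C^1(\bar B_\alpha)$.

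Put $V_j=\sum_\alpha\phi_\alpha V_{j\alpha}$. On $B_\alpha$,

$$\mathcal A_jV_j+\phi_\alpha g_j=\phi_\alpha\Bigl[\tfrac12\operatorname{tr}\bigl((c_\theta-c_\theta(\mathbf y_\alpha))\nabla^2V_{j\alpha}\bigr)+s_j(\mathcal Q-\mathcal Q_{\mathbf y_\alpha})V_{j\alpha}\Bigr]+o(1)$$

uniformly. By Hölder's inequality, (A.3) and (A.4), the bracket has $L^n(B_\alpha)$ norm at most $C_B\eta|B_\alpha|^{1/n}$. Summing $n$-th powers over $\alpha$ proves (A.2).

*Step 4. Conclusion.* Start at $(\mathbf y,\mathrm{id})$ with $\mathbf y\in B$, and let $\zeta$ be the exit time of the positions from $B$. Dynkin's formula applies to $V_j$ up to $\zeta$, by mollification and (3.1). For $0<t_1<t_2$, it gives with (A.2) and (3.1)

$$\limsup_j\Bigl|\mathbb E\int_{t_1\wedge\zeta}^{t_2\wedge\zeta}g_j(Z_r)\,dr\Bigr|\le C_Be^{t_2}\eta .$$

Let $\eta\to0$, and then enlarge $B$ using (F1). We obtain $\int_{t_1}^{t_2}u_j(r,\mathbf y,\mathrm{id})\,dr\to0$.

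Taking $[t_1,t_2]=[t-r^2,t+r^2]$ shows that

$$\limsup_j\ \sup_{\mathcal C_r\times\mathfrak S_N}|u_j|\le\Omega(r).$$

Step 2 and a finite covering give locally uniform convergence to zero. ∎

## Appendix B. Proof of Proposition 3.3

*Localisation.* Fix $\mathbf y$, with $\bar c$ and $k_0$ as in (3.2), and let $M$ bound the drifts near $\mathbf y$. Let $\mathsf K$ be the compact convex set of pairs $(c,b)$ such that $|b|\le M$ and the symmetric matrix $c$ is within $\delta$ of the convex hull of the $c^{(i)}(\mathbf y)$. For small $\delta$ these matrices are uniformly positive definite.

Near $\mathbf y$, the coefficients of $\sum_ip_iL_i$ lie in $\mathsf K$. Solutions exist for bounded measurable uniformly elliptic coefficients [Kr1, Section 2.6], and well-posedness is a local property [SV, Theorems 6.6.1 and 10.1.1]. It therefore suffices to prove uniqueness for

$$L=\tfrac12\operatorname{tr}(c\nabla^2)+b\cdot\nabla$$

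with measurable coefficients taking values in $\mathsf K$.

Put $L_0=\frac12\operatorname{tr}(\bar c\,\nabla^2)$, $R=(\lambda-L_0)^{-1}$ and $\mathcal K=(L-L_0)R$. On $L^2$, Plancherel's theorem gives

$$\|L_0R\|\le1,\qquad\|\nabla^2R\|\le C,\qquad\|\nabla R\|\le C\lambda^{-1/2}.$$

By (3.2), for small $\delta$ and all large $\lambda$,

$$\|\mathcal K\|_{L^2\to L^2}\le k_0+C\delta+CM\lambda^{-1/2}\le k<1,\tag{B.1}$$

uniformly over coefficients with values in $\mathsf K$.

*Absolutely continuous initial laws.* Let $Y$ be a solution with bounded initial density $\mu$, and put $\rho(f)=\mathbb E\int_0^\infty e^{-\lambda t}f(Y_t)\,dt$. Then $\rho((\lambda-L)u)=\langle\mu,u\rangle$ for every Schwartz function $u$.

Let $\varphi_\varepsilon$ be a Gaussian approximate identity, and let $\rho_\varepsilon=\rho*\varphi_\varepsilon$, a positive function in $L^2$. The coefficients

$$\frac{(c\rho)*\varphi_\varepsilon}{\rho_\varepsilon},\qquad\frac{(b\rho)*\varphi_\varepsilon}{\rho_\varepsilon}$$

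take values in $\mathsf K$, by convexity. Let $\mathcal K_\varepsilon$ be the corresponding operator. Taking $u=(Rf)*\varphi_\varepsilon$, with $f$ a Schwartz function, gives

$$\langle\rho_\varepsilon,(1-\mathcal K_\varepsilon)f\rangle=\langle\mu*\varphi_\varepsilon,Rf\rangle .$$

By (B.1), $\|\rho_\varepsilon\|_{L^2}\le\|\mu\|_{L^2}/(\lambda(1-k))$. Hence $\rho$ has a density in $L^2$, and $\langle\rho,(1-\mathcal K)f\rangle=\langle\mu,Rf\rangle$ for all $f\in L^2$. Therefore

$$\rho(f)=\mathbb E\,v(Y_0),\qquad v=R(1-\mathcal K)^{-1}f .\tag{B.2}$$

For $f\in C_c^\infty$, the function $v$ has a bounded continuous version. To see this, mollify the coefficients of $L$, and let $v_\varepsilon$ be the resulting function in (B.2). The corresponding operators converge strongly to $\mathcal K$ and satisfy (B.1), so $v_\varepsilon\to v$ in $L^2$. By elliptic regularity $v_\varepsilon$ is smooth and vanishes at infinity, and the maximum principle gives $|v_\varepsilon|\le\|f\|_\infty/\lambda$. The Krylov–Safonov Hölder estimate [GT, Corollary 9.24] makes the $v_\varepsilon$ locally equicontinuous, which proves the claim.

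Conditioning on $\{\mu(Y_0)\le j\}$ and letting $j\to\infty$ now extends (B.2), for $f\in C_c^\infty$, to every absolutely continuous initial law.

*Arbitrary initial laws.* Let $Y$ be any solution, and let $\zeta$ be uniform on $[0,h]$ and independent of $Y$. The process $Y_{\zeta+\cdot}$ is a solution, and its initial law is absolutely continuous by (3.1). Thus

$$\mathbb E\int_0^\infty e^{-\lambda t}f(Y_{\zeta+t})\,dt=\mathbb E\,v(Y_\zeta).$$

Letting $h\to0$ gives (B.2) for $Y$. Since $v$ does not depend on the solution and $\lambda$ is any large number, the initial law determines the one-time laws. By [EK, Theorem 4.4.2], it determines the law of the process. ∎
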